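# PERSISTENT CURRENT ON A RING WITH MANY CHANNELS: THE EXACT LAW AT ALL COUPLINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the ground state persistent current of Sutherland's SU(p) ring of repelling fermions when the number of channels p is large and each channel holds a bounded number of particles. Its amplitude is $w\kappa\,pv_F/L$. Here $\kappa=m/m^*$ is the magnon mass ratio of the Lieb–Liniger gas, and $w$ is the larger of the fractions of particles in evenly and oddly filled channels. The amplitude is unchanged by any fixed continuous disorder potential. At strong repulsion it becomes $(2\pi/3)\,w\,p^2v_F^2/(UL)$. In this limit the $p^2$ law proposed by Kusmartsev is thus proved, together with its coefficient and its crossover to the ballistic current. The proof consists of matching bounds on the energy and uses no string hypothesis.

---

That an enclosed magnetic flux shifts the phase of a charged particle was pointed out by Aharonov and Bohm in 1959 [1]. In a small ring this phase makes the energy periodic in the flux, so that a current flows in equilibrium [2]. The first measurements [3] gave larger currents than one-electron theory, and raised the question of what the repulsion between electrons does.

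For a single channel the answer is simple. In a clean continuum ring Galilean invariance leaves the current unchanged [4], and its sign is set by the parity of the particle number [5]. With two channels, spin excitations can absorb part of the flux, and at infinite repulsion the period drops to $1/N$ [6]. With disorder, approximate treatments find that repulsion can raise the current, an effect often attributed to screening [7].

For $p$ channels Kusmartsev [8] expanded the Bethe equations of Sutherland's model [9] at strong coupling. He argued that 1) the current grows as $p^2v_F^2/(UL)$; 2) it is largest at intermediate $U$; 3) it has fractional periods set by the channel populations. The spin energy behind these conclusions was left as an undetermined function. Later work has given strong-coupling expansions and results for small particle numbers [10], also with an impurity [11]. At large $p$ the energy per particle is known to approach that of spinless bosons [12]. This is too coarse for the current, because the flux-dependent part of the energy is smaller than the total by a factor $N^{-2}$. Here we calculate that part.

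In units $\hbar=2m=e=1$ the Hamiltonian at flux $f$ is

$$
H(f)=\sum_{j=1}^N\Big[\Big(-i\partial_j-\frac{2\pi f}{L}\Big)^2+V(x_j)\Big]+U\sum_{j<l}\delta(x_j-x_l),\qquad U=2c>0. \tag{1}
$$

Channel $\alpha$ holds $M_\alpha$ fermions, with $1\le M_\alpha\le M_*$. We write $E(f)$ for the ground state energy and $I=-E'(f)/2\pi$ for the current. The mean Fermi velocity of a channel is $v_F=2\pi N/(pL)$, and the coupling is $\gamma=cL/N=\pi U/(pv_F)$.

Let $E_B$ be the ground state energy of $N$ spinless bosons at $V=f=0$. For large $N$ it is asymptotic to $N^3e(\gamma)/L^2$, with $e$ the Lieb–Liniger function [13]. Put

$$
\kappa(\gamma)=\frac{2e-\gamma e'}{\gamma}. \tag{2}
$$

This is the known ratio $m/m^*$ for a single magnon in the Bose gas [14,15]. It tends to 1 as $\gamma\to0$ and behaves as $2\pi^2/(3\gamma)$ at large $\gamma$.

Suppose $p_M$ channels hold $M$ particles each, and let $w_M=Mp_M/N$. Let $w_e$ and $w_o$ be the sums of $w_M$ over even and odd $M$, and let $C_0=\sum_Mw_M(M^2-1)/12$. With $\|K\|$ the distance from $K$ to the integers, define

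$$
h(K)=C_0+\max\Big\{\frac{w_e}{4}-\|K\|^2,\ \frac{w_o}{4}-\|K-\tfrac12\|^2\Big\},\qquad
W(f)=\min_K\big[(K-f)^2+\kappa h(K)\big]. \tag{3}
$$

The graph of $h$ consists of two parabolic arches, of widths $w_e$ and $w_o$, which meet at $K=\pm w_e/2$.

Our result is the following. *Fix $M_*$ and $\gamma_0>0$, and let $p\to\infty$. For $V=0$, uniformly in the flux, the populations and $\gamma\ge\gamma_0$,*

$$
E(f)=E_B+\frac{4\pi^2N}{L^2}\Big[W(f)+o(\kappa)+O(N^{-2})\Big]. \tag{4}
$$

*For a fixed continuous potential with mean $\bar V$, the same formula holds with $E_B+N\bar V$ in place of $E_B$ and with error $o(1)$ in the bracket.*

To show this we set $L=1$ and, until further notice, $V=0$. Constants $C$ depend only on $M_*$ and $\gamma_0$. The energy $E_B$ is increasing, concave and bounded in $c$, so its derivative converges along with it. By scaling, the pressure therefore satisfies

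$$
\mathcal P=-\partial E_B/\partial L=2E_B-c\,\partial_cE_B=cN^2\kappa\,(1+o(1)) \tag{5}
$$

uniformly for $\gamma\ge\gamma_0$. Concavity also gives $\mathcal P\ge E_B\ge N^3/C$.

A wave function takes values in the space $\mathcal V$ of channel configurations. Under the exchange of $x_j$ and $x_l$ it is multiplied by $\sigma_{jl}$, which is minus the exchange of the two channel labels. A level of $H(0)$ with momentum $2\pi NK$ has, at flux $f$, the energy $E_{\rm int}+4\pi^2N(K-f)^2$, where $E_{\rm int}$ is its energy in the centre-of-mass frame. We first bound $E_{\rm int}$ from below for every level, and then construct states which reach the bound. Up to Eq. (12), $\mathcal V$ may be any unitary representation of the permutation group.

First, we check that no level escapes the Bethe ansatz. Put $\theta(u)=2\arctan u$, $u_{jl}=(k_j-k_l)/c$, and

$$
R_{jl}=\frac{u_{jl}-i\sigma_{jl}}{u_{jl}-i},\qquad
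Z_j=R_{j,j-1}\cdots R_{j1}R_{jN}\cdots R_{j,j+1},\qquad
A_j(k)=k_j+\sum_l\theta(u_{jl}). \tag{6}
$$

For real $k$ the $Z_j$ are commuting unitary operators [16]. We claim that every level has energy $\sum k_j^2$ and momentum $\sum k_j$, with real $k_1<\dots<k_N$ for which Yang's equations

$$
(-1)^{N-1}e^{iA_j(k)}Z_j\,\xi=\xi,\qquad j=1,\dots,N, \tag{7}
$$

have a nonzero solution $\xi\in\mathcal V$. The equations are classical. We include the argument because the lower bound must cover all levels.

Gutkin's propagation operator $T$ [17] turns a smooth solution of $-\Delta g=Eg$ into a solution $Tg$ of the equation with $\delta$ interactions. In each ordering sector, $Tg$ equals $g$ plus iterated integrals of $g$ along segments joining points related by an exchange of coordinates. Moreover, $T$ commutes with symmetric polynomials in the $\partial_j$, applied sector by sector.

On a small ball of radius $r$ about any point, $T=1+O(r)$ in the supremum norm. Given an eigenfunction $\Psi$, a Neumann series therefore yields a free solution $g$ with $Tg=\Psi$ on the boundary of the ball. By the maximum principle $Tg=\Psi$ inside. Hence symmetric polynomials in the $\partial_j$ map each finite-dimensional eigenspace into itself, and we may take $\Psi$ to be their joint eigenfunction.

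In the sector $x_1<\dots<x_N<x_1+1$, this $\Psi$ is a sum of polynomials times $e^{ik\cdot x}$, with $k$ running over the permutations of one complex vector. Continue it analytically. Let $d=\partial_{j+1}-\partial_j$, and let $s$ exchange $x_j$ and $x_{j+1}$. The functions $(1-\sigma_{j,j+1})\Psi$ and $(1+\sigma_{j,j+1})(d-c)\Psi$ vanish at $x_j=x_{j+1}$, so they are odd under $s$. Thus

$$
(d+c)(\Psi\circ s)=(d\,\sigma_{j,j+1}-c)\Psi. \tag{8}
$$

Exchanging two neighbouring exponents therefore multiplies the amplitude by $\sigma S$, where $S=(u-i\sigma)/(u+i)=-e^{i\theta(u)}R$. Carrying one exponent round the ring and using periodicity gives (7) for the leading polynomial coefficient.

The exponents are real. To see this, keep only the terms of highest polynomial degree and rotate $k$ cyclically so that ${\rm Im}\,k_1$ is largest. Since $S$ is a contraction for ${\rm Im}\,u\ge0$, moving $k_1$ to the last place cannot increase the norm of the amplitude. By periodicity it multiplies this norm by $e^{{\rm Im}\,k_1}$. So every ${\rm Im}\,k_j\le0$, and their sum is zero.

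The exponents are also distinct, as for bosons [18]. For real $u$,

$$
R^{-1}\partial_uR=-i\,\frac{1-\sigma}{1+u^2},\qquad S^{-1}\partial_uS=i\,\frac{1+\sigma}{1+u^2}. \tag{9}
$$

Suppose a term of $\Psi$ has two equal exponents, which we may take to be $k_1=k_2$. This term obeys (7) with $k$ replaced by $-i\partial$. The operators in (7) for $j=1,2$ agree on $k_1=k_2$, so their difference is $(k_2-k_1)G(k)$. By (9), $G$ is there a unitary operator times a strictly positive one, and so is invertible. Hence $\partial_2-\partial_1$ annihilates the term, which is then even under the exchange. By (8) it is also odd, so it vanishes.

Second, we compare an arbitrary level with the bosonic ground state. The map $A$ is the gradient of the convex Yang–Yang action [19], and its Jacobian lies between $1$ and $1+4/\gamma$. The bosonic rapidities $q$ solve $A_j(q)=2\pi\big(j-\frac{N+1}{2}\big)$. Put $\varphi_j=A_j(k)-A_j(q)$. Then $Z_j\xi=e^{-i\varphi_j}\xi$, and the mean of the $\varphi_j$ is $2\pi K$.

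By (9) and the Hellmann–Feynman formula, an eigenphase $\varphi$ of $Z_1$ with unit eigenvector $\xi$ grows with $k_1/c$ at the rate

$$
D=\sum_{l=2}^N\frac{\|\zeta_l\|^2}{2(1+u_{1l}^2)},\qquad
\zeta_l=(1-\sigma_{1l})\xi_{l-1},\quad \xi_l=R_{1l}\xi_{l-1},\quad \xi_1=\xi. \tag{10}
$$

The same holds for $Z_j$ after a cyclic relabelling.

Write $\Delta y_j=y_{j+1}-y_j$ for any sequence $y$. Move $k_j$ and $k_{j+1}$ to their midpoint, following a joint eigenvector of $Z_j$ and $Z_{j+1}$ analytically, as Rellich's theorem allows. The phase which starts at $\varphi_j$ rises, and the one which starts at $\varphi_{j+1}$ falls. At the midpoint $Z_j=Z_{j+1}$, so their total travel $\delta_j$ equals $\Delta\varphi_j$ modulo $2\pi$.

Since $1-\sigma\le2$, Eq. (9) gives $\delta_j\le\Delta A_j(k)-\Delta k_j$. Thus $\Delta A_j(k)-\delta_j$ is a positive multiple of $2\pi$. As $\Delta A_j(k)=2\pi+\Delta\varphi_j$, we obtain

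$$
\Delta\varphi_j\ge\delta_j\ge\frac{\Delta k_j}{c}\,\min D\ge0. \tag{11}
$$

The minimum is taken along the two paths, on which both phases stay in $[\varphi_j,\varphi_{j+1}]$.

We also need a comparison principle, valid for a ring of any length: *if $k$ and $k'$ are increasing and $\Delta A_j(k)\ge\Delta A_j(k')$ for all $j$, then $\Delta k_j\ge\Delta k'_j$ for all $j$.* Indeed, $\Delta A_j$ increases with the $j$-th gap and, by the concavity of $\theta$ on $u>0$, decreases with every other gap. Start from the gaps of $k$, and repeatedly solve the $j$-th equation $\Delta A_j=\Delta A_j(k')$ for the $j$-th gap with the others held fixed. The gaps decrease to a solution of all these equations, which by uniqueness consists of the gaps of $k'$. Since $E_{\rm int}=N^{-1}\sum_{i<j}(k_j-k_i)^2$, larger gaps mean a larger internal energy.

By (11) and this principle, $y=k-q$ is nondecreasing. Let $y_*$ be its median. Using $\Delta q_j\ge g_0=2\pi/(1+2/\gamma)$, we find

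$$
E_{\rm int}-E_B\ge2\sum_jq_jy_j\ge g_0\sum_jj(N-j)\Delta y_j\ge\frac{g_0N}{2}\sum_j|y_j-y_*|\ge\frac NC\Big[\sum_j(\varphi_j-2\pi K)^2\Big]^{1/2}. \tag{12}
$$

The last step uses the bound on the Jacobian of $A$.

Third, we bring in the Pauli principle. This is the main step. *If the $u_{1l}$ are bounded and $\xi\in\mathcal V$ is a unit eigenvector of $Z_1$ with eigenvalue $e^{-2\pi iK}$, then*

$$
ND\ge4\pi^2h(K)-o(1). \tag{13}
$$

We may assume that $ND$ is bounded, so that $\sum_l\|\zeta_l\|^2\le C/N$. The operator $\sigma_{l,l+1}=\sigma_{1l}\sigma_{1,l+1}\sigma_{1l}$ commutes with $R_{1m}$ for $m<l$, and $\|\xi_l-\xi_{l-1}\|\le\|\zeta_l\|$. Hence $\|(1-\sigma_{l,l+1})\xi\|\le4\|\zeta_l\|+\|\zeta_{l+1}\|$. Divide the labels $2,\dots,N$ into $J$ consecutive blocks of nearly equal size. Writing an exchange as a product of neighbouring ones and using the Schwarz inequality, we get

$$
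\|(1-\sigma_{lm})\xi\|=O(J^{-1/2})\quad\text{for $l,m$ in one block.} \tag{14}
$$

Let $Z(t)$ be $Z_1$ with every $u_{1l}$ shifted by $t$. It is a contraction for ${\rm Im}\,t\le0$. The function $s(t)=e^{2\pi iK}\langle\xi,Z(t)\xi\rangle$ has $s(0)=1$ and $s'(0)=-iD$. If $D>0$, the positive harmonic function ${\rm Re}\,[(1+s)/(1-s)]$ is at least the contribution of its pole at $t=0$, which is Julia's lemma. This gives, for every $z>0$,

$$
|1-s(-iN/z)|\le ND/z. \tag{15}
$$

If $D=0$ then $s\equiv1$, and (15) is trivial.

At $t=-iN/z$ each factor of $Z$ is $1-(z/N)(1-\sigma_{1l})+O(N^{-2})$. Assign to the blocks consecutive subintervals of $[0,1]$, with lengths proportional to their sizes. Let $\Pi(x)$ be the average of $\sigma_{1l}$ over the block at $x$, and solve

$$
\psi'=-z(1-\Pi(x))\psi,\qquad\psi(0)=\xi. \tag{16}
$$

In this step $o(1)$ refers to $N\to\infty$ followed by $J\to\infty$, at fixed $z$. Comparing block by block, we have $\psi(1)=Z(-iN/z)\xi+o(1)$.

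An exchange $\sigma_{lm}$ inside a block commutes with every $\Pi(x)$, so $\psi(x)$ inherits (14). Since $\sigma_{1l}\sigma_{1m}=\sigma_{1m}\sigma_{lm}$ for $l\ne m$, every bounded vector $v$ with property (14) satisfies

$$
\Pi^2v=\Pi v+o(1). \tag{17}
$$

Therefore $\|\psi'\|^2=z^2\langle\psi,(1-\Pi)\psi\rangle+o(1)=-\frac z2\frac{d}{dx}\|\psi\|^2+o(1)$. Together with (15) this yields

$$
\int_0^1\|\psi'\|^2dx\le ND+o(1),\qquad
\|\psi(1)-e^{-2\pi iK}\xi\|^2\le\frac{2ND}{z}+o(1). \tag{18}
$$

From here to the end of this step, $\simeq$ and $\lesssim$ allow errors $O(z^{-1/2})+o(1)$. Subtract $x[\psi(1)-e^{-2\pi iK}\xi]$ from $\psi$ and expand the result as $\sum_nv_ne^{2\pi i(n-K)x}$. The product $\langle\psi,\psi'\rangle$ is real by (16). Thus

$$
4\pi^2\sum_n(n-K)^2\|v_n\|^2\lesssim ND,\qquad\sum_n(n-K)\|v_n\|^2\simeq0. \tag{19}
$$

Let $Q_l$ project on the configurations in which particle $l$ belongs to a channel of population $M$. We show that

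$$
\sum_n\|Q_1v_n\|^2\simeq w_M,\qquad\|Q_1v_n\|^2\lesssim p_M/N\quad\text{for every }n. \tag{20}
$$

For the first relation, let $\bar Q$ be the average of $Q_l$ over some block. Its commutator with any $\Pi(x)$ is $O(J/N)$. By (16) and (17),

$$
\Big|\frac{d}{dx}\langle\psi,\bar Q\psi\rangle\Big|\le\frac2z\|\psi'\|^2+o(1),
$$

so $\langle\psi(x),\bar Q\psi(x)\rangle\simeq\langle\xi,\bar Q\xi\rangle$. Now take the block at $x$. Because $Q_1=\sigma_{1l}Q_l\sigma_{1l}$,

$$
|\langle\psi,(Q_1-\bar Q)\psi\rangle|\le2\big[2\langle\psi,(1-\Pi)\psi\rangle\big]^{1/2},
$$

and the integral of the right side is $O(1/z)+o(1)$. Integrating over $x$ and using $\sum_lQ_l=Nw_M$ gives the first relation.

For the second, note that $Q_1\sigma_{1l}Q_1=\sigma_{1l}Q_1Q_l$. So $Q_1\sum_{l\ge2}\sigma_{1l}Q_1$ is minus a Jucys–Murphy element acting on labels that take only $p_M$ values. The eigenvalues of such an element are contents (column minus row) of boxes in Young diagrams with at most $p_M$ rows [20]. Hence this operator is at most $p_M$.

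The vector $v=Q_1v_n$ has property (14), and $\psi-\Pi\psi=-\psi'/z$. Therefore

$$
\|v\|^2\lesssim\Big[\int\|\Pi v\|^2dx\Big]^{1/2}\simeq\Big[\int\langle v,\Pi v\rangle dx\Big]^{1/2}\lesssim\Big(\frac{p_M}{N}\Big)^{1/2}\|v\|,
$$

which completes (20).

Equations (20) are the constraints obeyed by the occupation numbers of free fermions. For any bounded $a$, Eq. (19) gives

$$
\frac{ND}{4\pi^2}\gtrsim\sum_n(n-a)^2\|v_n\|^2-(K-a)^2.
$$

By (20), the sum is smallest when, for each $M$, the $M$ integers nearest to $a$ are filled. Its value is then $C_0+w_e/4$ for integer $a$, and $C_0+w_o/4$ for half-integer $a$. Choosing the best such $a$ and letting $z\to\infty$ proves (13). For one particle per channel, $h(K)=K(1-K)$ on $[0,1]$. This is the shape of the Bloch-wall dispersion of the ferromagnetic chain [21].

The lower bound now follows. It is enough to consider levels with $E_{\rm int}-E_B\le CN$. By (12) all $u_{jl}$ are bounded, and all but $O(\varepsilon^{-2})$ of the $\varphi_j$ lie within $\varepsilon$ of $2\pi K$. Put

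$$
\eta=\frac{4\pi^2(h(K)-2\varepsilon)}{cN}=O(N^{-2}).
$$

We may assume $\eta>0$, since otherwise (12) suffices. For large $N$, Eqs. (11) and (13) give $\Delta\varphi_j\ge\eta\,\Delta k_j$ for all but $O(\varepsilon^{-2})$ gaps.

Now $A(k)-\eta k$ is the map $A$ for a ring of length $1-\eta$. Its increments are at least $2\pi$ on the good gaps and at least $2\pi(1-\eta)$ on the others. By the comparison principle, $E_{\rm int}$ is at least the internal energy of the vector having exactly these increments. That vector lies within $O(\eta N^{1/2})$ of the bosonic rapidities of the shorter ring, whose norm is $O(N^{3/2})$. So $E_{\rm int}\ge E_B(L=1-\eta)-O(\eta N^2)$. Using (5) and letting $\varepsilon\to0$, we find for every level

$$
E_{\rm int}\ge E_B+4\pi^2N\kappa\,[h(K)-o(1)]. \tag{21}
$$

This is the lower bound in (4). We see that the channel degrees of freedom act on the charges as a small shortening of the ring.

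Before turning to the upper bound, let us note that *in any state whose energy in (1) at $V=0$ is $E_B+o(N^3)$, the empirical density $N^{-1}\sum_j\delta(x-x_j)$ tends to $1$ in probability.* Remove the flux by the diamagnetic inequality, and cut the ring into a fixed number of equal arcs with Neumann conditions. The limiting energy density does not depend on the boundary conditions. At relative density $r$ it is $N^3r^3e(\gamma/r)$, a convex function of $r$ [13,22], and strictly convex since $e$ is analytic. Jensen's inequality then forces $r\to1$ in every arc. If $\gamma\to\infty$, the same argument applies after lowering $\gamma$ to a large fixed value.

Fourth, we construct trial states. They use backflow coordinates in the spirit of Feynman and Cohen, in the variational form familiar from tagged particle diffusion [23]. Let $\Psi_B>0$ be the bosonic ground state, and let $\langle\cdot\rangle$ denote the average with weight $\Psi_B^2$. Let $X_j=x_j+\chi_j$, where the periodic function $\chi_j$ has zero mean and minimizes $\langle|\nabla X_j|^2\rangle$.

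The minimizer is unique. So $\chi_j$ is translation invariant and symmetric in the other coordinates. Also $\sum_j\chi_j=0$, because $\nabla\sum_jx_j$ is already orthogonal to all periodic gradients. It follows that

$$
\langle\nabla X_j\cdot\nabla X_l\rangle=g\,\delta_{jl}+g',\qquad g+Ng'=1.
$$

By second-order perturbation theory, a phase twist $\tau$ applied to one marked particle raises the ground state energy by $(g+g')\tau^2+o(\tau^2)$. On the other hand, this problem has the one-magnon Bethe solution [14–16], in which

$$
\varphi_j\equiv\pi+\theta\big(2(k_j-\Lambda)/c\big),\qquad\sum_j\varphi_j\equiv\tau\pmod{2\pi}. \tag{22}
$$

The branch which reaches $\Psi_B$ as $\tau\to0$ has $|\Lambda|\to\infty$. On it, with $\bar k$ the mean rapidity,

$$
\varphi_j=\frac\tau N+\frac{\tau^2(k_j-\bar k)}{cN^2}+O(\tau^3).
$$

This describes a boost together with a shortening of the ring by $\tau^2/(cN^2)$. Thus $g+g'=1/N+\mathcal P/(cN^2)$, and

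$$
g=\frac{N}{N-1}\,\frac{\mathcal P}{cN^2}=\kappa\,(1+o(1)). \tag{23}
$$

Since the choice $\chi_j=0$ gives $g+g'\le1$, we also learn that $\kappa\le1$.

The corrections $\chi_j$ are small. The functions $\chi_j\Psi_B$ form a state of zero momentum in the $(N-1)$-dimensional one-magnon representation. In that representation all joint eigenvalues of the $Z_j$ are given by the $N-1$ finite real roots $\Lambda$ of (22) at $\tau=0$. So each $\varphi_j$ is a number in $(0,2\pi)$, increasing with $j$, plus $2\pi m_j$. By (11) the integers $m_j$ do not decrease.

At zero momentum $\sum_j\varphi_j=0$, so the $m_j$ cannot all be equal. Some $\Delta\varphi_j$ then exceeds $2\pi$, and (12) gives a gap of at least $N/C$ in this sector. As $\nabla\chi_j$ is an orthogonal projection of $-\nabla x_j$, we have $\langle|\nabla\chi_j|^2\rangle\le1$. Hence $\langle\chi_j^2\rangle\le C/N$. With the uniformity of the density this gives

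$$
\big\langle e^{2\pi in(X_j-X_l)}\big\rangle\to0\qquad(j\ne l,\ n\ne0\text{ a fixed integer}). \tag{24}
$$

For integers $n_j$ with mean $\bar n$ and variance ${\rm Var}(n)$, take $\Psi=\Psi_B\exp(2\pi i\sum_jn_jX_j)$. This state is normalized and has definite momentum. Its energy is exactly

$$
E_B+4\pi^2\Big\langle\Big|\sum_j(n_j-f)\nabla X_j\Big|^2\Big\rangle=E_B+4\pi^2N\big[g\,{\rm Var}(n)+(\bar n-f)^2\big]. \tag{25}
$$

It remains to impose Fermi statistics. A coordinate wave function with Young diagram $\lambda$ can be combined with the channel labels into an antisymmetric state if and only if [20]

$$
\lambda_1+\dots+\lambda_r\le N\rho_r:=\sum_\alpha\min(r,M_\alpha)\quad\text{for all }r. \tag{26}
$$

For $r\ge M_*$ this is automatic, and for $r\le M_*$ we have $\rho_r\ge r/M_*$.

Let $K$ be a minimizer in (3). Since $|h'|\le1$, we have $|K-f|\le\kappa/2$. If $|K|\le w_e/2$, centre the Fermi seas of the odd channels at $0$, and those of the even channels at $\pm\frac12$ in suitable proportions. On the other arch, centre the even seas at $\frac12$ and the odd seas at $0$ or $1$. This produces a distribution on the integers with mean $K$ and variance $h(K)$, in which any $r$ integers carry weight at most $\rho_r$.

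Mix in, with weight $\varepsilon$, a distribution of bounded support with mean $K$ and no atom larger than $1/(2M_*)$. Choose the $n_j$ with this mixed distribution up to $O(1/N)$, and with $|\bar n-K|\le1/(2N)$. Their ordered multiplicities $\mu_1\ge\mu_2\ge\dots$ satisfy (26) for $r\le M_*$ with a margin of order $\varepsilon N$.

The state $\Psi$ is symmetric in particles with equal $n_j$. It therefore contains only diagrams $\lambda$ that dominate $\mu$, and these have a bounded number of rows. On such a diagram the sum of all coordinate exchanges equals $\frac12\sum_i\lambda_i^2+O(N)$. By (24), its expectation in $\Psi$ is $\frac12\sum_i\mu_i^2+o(N^2)$. Dominance implies

$$
\sum_i\lambda_i^2-\sum_i\mu_i^2\ge\sum_i(\lambda_i-\mu_i)^2.
$$

Hence $\lambda=\mu+o(N)$, and (26) holds, with probability tending to one.

Project $\Psi$ on the diagrams that satisfy (26). The projection commutes with $H(f)$, and $H(f)\ge E_B$ in every symmetry sector. So the excess energy in (25) grows at most by a factor $1+o(1)$. Using (23) and letting $\varepsilon\to0$, we obtain the upper bound in (4).

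Finally, restore the potential. The projected trial state has definite momentum, so its potential energy is exactly $N\bar V$. In the true ground state the energy without the potential is at most $E_B+O(N)$, so the density is uniform and the potential energy is $N\bar V+o(N)$. The remaining energy is bounded below by (4). This completes the proof.

Let us now extract the current at fixed $\gamma$. The function $E(f)-4\pi^2Nf^2/L^2$ is concave, being a minimum of functions linear in $f$. Its slopes are therefore bounded by difference quotients. So (4) may be differentiated wherever $W$ is differentiable, and the amplitude of the current converges as well.

Put $(x,w')=(f,w_e)$ for $|f|\le w_e/2$, and $(x,w')=(f-\frac12,w_o)$ for $|f-\frac12|\le w_o/2$. Minimizing in (3) gives

$$
I(f)=\frac{pv_F}{L}\Big[{\rm sgn}(x)\,\min\Big\{\frac{2\kappa|x|}{1-\kappa},\ w'-2|x|\Big\}+o(1)\Big]. \tag{27}
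$$

If $\kappa=1$, the first entry of the minimum and the point $x=0$ are to be omitted. With $w=\max(w_e,w_o)$, the amplitude is

$$
I_{\max}=w\,\kappa(\gamma)\,\frac{pv_F}{L}\,(1+o(1)). \tag{28}
$$

These formulas lead to three conclusions, one for each prediction of Ref. [8].

1) The $p^2$ law holds for $U\gg pv_F$. Taking $\gamma$ large in (28) gives

$$
I_{\max}\simeq\frac{2\pi}{3}\,w\,\frac{p^2v_F^2}{UL}. \tag{29}
$$

In the clean ring the two limits need not be taken in succession for the energy. By the uniformity of (4), throughout $pv_F\ll U\ll p^3v_F$ the difference between the maximum and minimum of $E(f)$ is asymptotic to $(\pi^2/3)\,w^2p^2v_F^2/(UL)$. The quadratic growth ends at $U\sim pv_F$, where the current approaches the ballistic value $wpv_F/L$. Since $\kappa\le1$, repulsion does not enhance the current of a clean ring in this limit.

2) An enhancement at intermediate coupling occurs in a disordered ring. At $U=0$ the channels are independent, and the amplitude is $r\,wpv_F/L$, where $r$ depends only on $V$ and the fractions $w_M$. A high barrier or a localizing potential makes $r$ as small as we like. At any fixed $\gamma>0$ the potential drops out of (28), so the repulsion multiplies the current by $\kappa(\gamma)/r$. For $0<r<1$ this factor exceeds one at small $\gamma$ and falls below one at large $\gamma$.

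3) The populations enter the current only through their parities. The energy has minima at $f=\pm w_e/2$, whose spacings $w_e$ and $w_o$ are sums of the fractions $M_\alpha/N$. These are the positions found in the free clean ring, and they survive at every coupling and for every $V$. For $w_e=w_o$ the period is half a flux quantum. The separate periods $M_\alpha/N$ do not appear at order $pv_F/L$.

The limits of the result should be kept in mind. We have assumed bounded populations, and a potential which is the same in all channels and does not grow with $p$. When $\gamma$ grows rapidly with $p$ we control the energy, and hence flux averages of the current, but not its fine oscillations. Equation (28) therefore does not describe the diffusive metal rings of Ref. [3]. Its natural setting is a ring of SU(p)-symmetric cold fermions [10,11], where it predicts that the amplitude of the current measures the magnon mass of the Bose gas.
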